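# A short proof that posets with $k$-outerplanar cover graphs have dimension $O(k^2)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorsky and Seweryn proved that posets with $k$-outerplanar cover graphs have dimension $O(k^3)$. We give a short, self-contained proof, which also improves the bound to $O(k^2)$. It follows that posets of height $h$ with planar cover graphs have dimension $O(h^2)$.

## 1. Introduction

The *dimension* of a finite poset is the least number of linear orders whose intersection is its order. A graph is *$k$-outerplanar* if it has a plane drawing that becomes empty after $k$ rounds of deleting all vertices on the outer face.

**Previous results.** Felsner, Trotter and Wiechert [3] showed that posets with outerplanar cover graphs have dimension at most $4$. Gorsky and Seweryn [4] proved the bound $4k(360(4k+7))^2=O(k^3)$ for $k$-outerplanar cover graphs. They deduced the bound $O(h^3)$ for posets of height $h$ with planar cover graphs, improving on Streib and Trotter [8] and on the $O(h^6)$ bound of Kozik, Micek and Trotter [7]. To my knowledge, the two cubic bounds are the best known. The known lower bounds are linear; see [6].

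Later work does not give these bounds. Boundedness for each fixed $k$ also follows from a general theorem of Joret, Micek, Pilipczuk and Walczak [5]. Blake, Hodor, Micek, Seweryn and Trotter bound the dimension by $O(s^8)$ for planar cover graphs [1], where $s$ is the size of a largest standard example. They obtain $O(s)$ under the stronger assumption of a planar diagram [2].

**New results.**

**Theorem 1.** *A poset with a $k$-outerplanar cover graph has dimension at most $2^{14}k^2$.*

**Corollary 2.** *A poset of height $h$ with a planar cover graph has dimension at most $2^{17}h^2+2$.*

The constants are not optimised. As in [4], the proof has three steps, and each is simpler here.

1. We reduce to what [7] calls the doubly exposed case, losing a factor $O(k)$. We use one unfolding instead of two, and no reduction to minimal and maximal elements.
2. We bound the dimension in that case by the size $s$ of a largest standard example. Here [4] imports the bound $s^2$ from [7]. We prove the bound $s$ directly (Lemma 7).
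3. We show that $s=O(k)$. This is the bulk of [4], where a long case analysis produces a Kelly subposet and then a minor. We count crossings modulo $2$ instead, and need neither Kelly posets nor minors.

Several ideas come from earlier work. Unfolding is from [8]. The two trees of Section 4, the substance of Lemma 6, and colouring by sizes of standard examples are from [7]. Sorting pairs by the outermost layer they reach is from [4], as are forerunners of Lemmas 8 and 10. The main new ingredients are Lemmas 7 and 9 and the final count.

## 2. Preliminaries

We work with a finite acyclic digraph $G$ drawn without crossings in the interior of a disc. Write $x\le y$ if there is a directed path, possibly trivial, from $x$ to $y$. A poset is represented by its cover graph, with each edge directed towards its larger end.

**Pairs.** A *pair* is an ordered pair $(a,b)$ of vertices with $a\not\le b$. An *alternating cycle* is a cyclic sequence of pairs $(a_1,b_1),\dots,(a_m,b_m)$ with $a_i\le b_{i+1}$ for all $i$. A shortest alternating cycle in a given set of pairs is *strict*, meaning that $a_i\le b_j$ only when $j\equiv i+1\pmod m$.

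For a set $I$ of pairs, let $\chi(I)$ be the least positive number of colours needed to colour $I$ with no monochromatic alternating cycle. Trotter and Moore [9] observed that if a set of incomparable pairs contains no alternating cycle, then some linear extension puts $b$ before $a$ for all its pairs $(a,b)$. So the dimension is at most $\chi$ of the set of all pairs.

We use four simple rules.

- $\chi(I\cup J)\le\chi(I)+\chi(J)$.
- If every alternating cycle in $I$ lies in one of the disjoint sets $J_1,J_2,\dots$, then $\chi(I)\le\max_i\chi(J_i)$.
- $\chi(I)\le 2+\max_H\chi(I_H)$, where $I_H$ consists of the pairs of $I$ within a component $H$ of $G$. Indeed, order the components, and colour each pair split between two components according to whether $a$ or $b$ comes first. Then apply the previous rule to the other pairs.
- *Duality*, which reverses all edges and replaces each $(a,b)$ by $(b,a)$, preserves $\chi$.

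**Levels.** Consider the curves from a vertex $v$ to the boundary circle that meet the drawing only in vertices. The *level* of $v$ is the least number of vertices, including $v$, on such a curve. Vertices of level $1$ are *outer*. The *depth* of $G$ is its largest level.

Levels of adjacent vertices differ by at most $1$, and deleting vertices or edges does not increase levels. A vertex of level $j$ becomes outer when all vertices of smaller level are deleted. A $k$-outerplanar drawing has depth at most $k$, since a vertex deleted after the first round shares a face with a vertex deleted in an earlier round.

**Crossings.** Consider two curves in the disc, not necessarily simple, that meet each other only in finitely many transversal crossings. We use the following standard parity facts. If one curve is closed and the other has both ends on the circle, they cross an even number of times. If both have their ends on the circle, they cross an odd number of times exactly when their ends alternate around it. Curves with alternating ends always meet, even without the transversality assumption.

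## 3. The reduction

Sections 4 and 5 prove the following special case.

**Proposition 3.** *Let $G$ have depth at most $k$, and let $r$ be an outer vertex. Let $I$ be a set of pairs such that, for each $(a,b)\in I$, we have $r\le b$ and $a\le y$ for some outer vertex $y$. Then $\chi(I)<2^{12}k$.*

We first deduce Theorem 1 from it.

Suppose that $G$ is connected. Add a new vertex $r$ in the outer face, with one edge directed from $r$ to an outer vertex. This changes neither the levels nor the order on the old vertices. Let $K_0=\{r\}$. For $t\ge1$, let $K_t$ be the up-set generated by $K_{t-1}$ if $t$ is odd, and the down-set generated by $K_{t-1}$ if $t$ is even. Each $K_t$ induces a connected subgraph. The sets $L_t=K_t\setminus K_{t-1}$ partition the old vertices. Define disjoint sets of pairs by
$$
J_t=\begin{cases}
\{(a,b): b\in L_t,\ a\in L_t\cup L_{t+1}\}&\text{for odd }t,\\
\{(a,b): a\in L_t,\ b\in L_t\cup L_{t+1}\}&\text{for even }t.
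\end{cases}
$$

**Lemma 4 (unfolding).** *Every set $I$ of pairs of old vertices satisfies $\chi(I)\le2\max_t\chi(I\cap J_t)$.*

*Proof.* Write $\lambda(v)=t$ for $v\in L_t$. Call $(a,b)$ red if $\lambda(a)>\lambda(b)$, or if these numbers are equal and odd. Call it blue otherwise.

The function $g=\lceil\lambda/2\rceil$ is order-preserving, because $K_0,K_2,\dots$ are down-sets. On a red alternating cycle we have $g(a_i)\le g(b_{i+1})\le g(a_{i+1})$, so $g$ is constant. Thus all its vertices lie in $L_t\cup L_{t+1}$ for some odd $t$. Being red, its pairs lie in $J_t$.

Likewise $\lfloor\lambda/2\rfloor$ is order-reversing, so it is constant on a blue alternating cycle. Such a cycle therefore lies in $J_t$ for some even $t$. ∎

Call a pair $(a,b)$ *exposed* if $a\le y$ and $x\le b$ for some outer vertices $x,y$.

**Lemma 5.** *If $G$ has depth at most $k$, then the set $I$ of exposed pairs satisfies $\chi(I)\le2^{13}k$.*

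*Proof.* By the rule for components and Lemma 4, it suffices to prove $\chi(I\cap J_t)\le2^{12}k-1$ when $G$ is connected.

Let $t$ be odd. Then $K=K_{t-1}$ is a down-set, so no edge enters it. Delete all edges inside $K$ except those of a spanning tree, and redirect that tree away from $r$. The digraph stays acyclic, and directed paths starting outside $K$ are unchanged. So $I\cap J_t$ is still a set of pairs, with the same alternating cycles. For each of its pairs, $a$ still reaches an outer vertex, and now $r\le b$. Proposition 3 applies. The case of even $t$ is dual. ∎

**Proof of Theorem 1.** We show that if $G$ has depth at most $k$, then the set of all pairs has $\chi\le2^{14}k^2$.

For a pair $(a,b)$, let $\alpha$ be the least level of a vertex $v\ge a$, and let $\beta$ be the least level of a vertex $v\le b$. Sort the pairs into $2k$ classes, according to $\max(\alpha,\beta)$ and whether $\alpha\ge\beta$. We show that $2^{13}k$ colours suffice for each class. By duality, we need only consider a class with $\alpha=j\ge\beta$.

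Let $H$ be induced by the vertices of level at least $j$. For $(a,b)$ in the class, every directed path starting at $a$ stays in $H$. Hence pairs with $b\notin H$ lie on no alternating cycle of the class and can be ignored. The other pairs have the same alternating cycles in $H$ as in $G$.

These pairs are exposed in $H$. Indeed, vertices of level $j$ are outer in $H$, and $a$ reaches one of them. For $b$, take a directed path from a vertex of level $\beta$ to $b$. Its last vertex of level at most $j$ has level exactly $j$, and from there the path stays in $H$. Lemma 5 completes the proof. ∎

## 4. Tethers and colouring

We now work in the setting of Proposition 3. Let $B=\{b:r\le b\}$, and let $A$ be the set of vertices that reach an outer vertex other than $r$. Then $I\subseteq A\times B$, because $(a,b)\in I$ implies $a\not\le r$.

For $b\in B$, let $T_b$ be the directed path from $r$ to $b$ in a fixed breadth-first search tree. For $a\in A$, let $S_a$ be the directed path from $a$ to a root in a fixed backward breadth-first search forest, whose roots are the outer vertices other than $r$.

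Join the outer vertices to the circle by disjoint curves through the outer face. Thicken the vertices to small discs, and thicken the edges and these curves to thin strips. Within this thickening, draw a curve $t_b$ from each $b\in B$ back along $T_b$ and on to the circle. Similarly, draw a curve $s_a$ from each $a\in A$ along $S_a$ and on to the circle. We call these curves *tethers*.

In a rooted tree, the bundles of curves arriving at a vertex from its children, together with the curve starting there, can be merged side by side without crossing. So we may arrange the following.

- **(T1)** The curves $t_b$ are pairwise disjoint, and so are the curves $s_a$. The two families end on two disjoint arcs of the circle. Let $\prec$ denote the resulting clockwise linear orders on $B$ and on $A$.
- **(T2)** For each vertex $z$, the sets $\{b:z\in T_b\}$ and $\{a:z\in S_a\}$ are intervals of these orders.
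- **(T3)** The curve $t_b$ meets a path of $G$ only if $T_b$ does, and $s_a$ meets a path of $G$ only if $S_a$ does. Also, $t_b$ meets $s_a$ only if $T_b$ meets $S_a$.
- **(T4)** Apart from its starting point, a tether avoids the vertices, and meets edges and other tethers only in finitely many transversal crossings, with no triple points.

From now on we use only these properties and the bound on the depth. They are preserved by duality, which exchanges $A,S,s$ with $B,T,t$. They are also preserved by *reflection* of the drawing, which reverses both orders $\prec$.

**Lemma 6.** *Let $a\prec a'$ in $A$ and $b\prec b'$ in $B$. If $a\le b$ and $a'\le b'$, then $a\le b'$ or $a'\le b$.*

*Proof.* Take directed paths $W$ from $a$ to $b$ and $W'$ from $a'$ to $b'$. The curves $s_a\cup W\cup t_b$ and $s_{a'}\cup W'\cup t_{b'}$ have alternating ends, so they meet. By (T1) and (T3), either $S_a\cup W$ meets $W'\cup T_{b'}$, or $S_{a'}\cup W'$ meets $W\cup T_b$. These give $a\le b'$ and $a'\le b$, respectively. ∎

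By a *standard example* of size $n\ge1$ we mean a sequence $(a_1,b_1),\dots,(a_n,b_n)$ in $A\times B$ such that
$$
a_1\prec\dots\prec a_n,\qquad b_1\prec\dots\prec b_n,\qquad a_i\le b_j\iff i\ne j .
$$

**Lemma 7.** *If every standard example has size at most $s$, where $s\ge1$, then $\chi(I)\le s$.*

*Proof.* For every pair $(a,b)\in A\times B$, let $c(a,b)$ be the largest size $n$ of a standard example with $a_n\preceq a$ and $b_n=b$. Then $1\le c(a,b)\le s$. For fixed $b$, the value $c(a,b)$ is nondecreasing in $a$ with respect to $\prec$.

*Claim. If $(a,b),(a',b')$ is a standard example, then $c(a,b)<c(a',b')$.*

Take a standard example of size $n=c(a,b)$ as in the definition. We may assume that $a_n\le b'$. For otherwise $a_n\prec a$, and Lemma 6 applied to $a_n\le b_i$ and $a\le b'$ gives $a\le b_i$ for all $i<n$. We can then replace $a_n$ by $a$.

Now let $i<n$, and recall that $a_n\not\le b_n$. Lemma 6 applied to $a_i\le b_n$ and $a_n\le b'$ gives $a_i\le b'$. Applied to $a_n\le b_i$ and $a'\le b_n$, it gives $a'\le b_i$. So we can append $(a',b')$, which proves the claim.

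It remains to show that $c$ is not constant on any strict alternating cycle. List the second coordinates of such a cycle as $y_1\prec\dots\prec y_m$. Let $x_j$ be the unique first coordinate with $x_j\le y_j$. Strictness and Lemma 6 give $x_1\succ\dots\succ x_m$. The pairs of the cycle are $(x_{\pi(j)},y_j)$, for a permutation $\pi$ without fixed points.

Let $l=\pi^{-1}(1)$, so $l>1$. The values $\pi(1),\dots,\pi(l-1)$ are distinct and exceed $1$, so $\pi(j)\ge l$ for some $j<l$. Since $(x_l,y_j),(x_j,y_l)$ is a standard example, monotonicity and the claim give
$$
c(x_{\pi(j)},y_j)\le c(x_l,y_j)<c(x_j,y_l)\le c(x_1,y_l).
$$
The first and last pairs both belong to the cycle. ∎

## 5. Standard examples are small

Fix a standard example $(a_1,b_1),\dots,(a_n,b_n)$. By Lemma 7, Proposition 3 will follow once we show that $n<2^{12}k$.

Write $S_i,s_i$ for $S_{a_i},s_{a_i}$, and $T_i,t_i$ for $T_{b_i},t_{b_i}$. For $i\ne j$, the symbol $W_{ij}$ stands for any directed path from $a_i$ to $b_j$. "Between" always means strictly between.

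**Lemma 8.** *Let $a_i\le z\le b_j$.*

*(a) If $i$ is between $j$ and $l$, then $z\notin T_l$.*

*(b) If $j$ is between $i$ and $l$, then $z\notin S_l$.*

*Proof.* By duality and reflection, it suffices to prove (a) when $j<i<l$. Suppose that $z\in T_l$. The interval $\{b:z\in T_b\}$ contains $z$ and $b_l$. It does not contain $b_i$, since $a_i\not\le b_i$. Hence $b_i\prec z$. Lemma 6 applied to $a_j\le b_i$ and $a_i\le z$ gives $a_j\le z\le b_j$ or $a_i\le b_i$. Both are false. ∎

Write $X\cdot Y$ for the number of crossings of $X$ and $Y$, modulo $2$. Suppose that $W=W_{ij}$ and $W'=W_{i'j'}$ are disjoint. Counting the crossings of $s_i\cup W\cup t_j$ with $s_{i'}\cup W'\cup t_{j'}$ gives
$$
(s_{i'}+t_{j'})\cdot W+(s_i+t_j)\cdot W'+s_i\cdot t_{j'}+s_{i'}\cdot t_j=1
\iff (i-i')(j-j')>0. \tag{1}
$$
Since $a_g\not\le b_g$, the subgraph $W_{hg}\cup T_g$ is disjoint from $W_{gl}\cup S_g$. So for distinct $h,g,l$, a special case of (1) is
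$$
t_l\cdot W_{hg}+s_h\cdot W_{gl}+s_h\cdot t_l=1
\iff g\text{ is between }h\text{ and }l. \tag{2}
$$

The next lemma is the only place in Sections 4 and 5 where the depth is used directly.

**Lemma 9.** *Let $i_1<j_1<i_2<j_2<\dots<i_m<j_m<l$. Suppose that, for each $p$, some directed path $X_p$ from $a_{i_p}$ to $b_{j_p}$ satisfies $t_l\cdot X_p=1$. Then $m<8k$.*

*Proof.* For a walk $X$, put $\tau(X)=t_l\cdot X$. This is additive under concatenation. A closed walk with $\tau=1$ meets every curve from $b_l$ to the circle. Otherwise it would cross the union of that curve and $t_l$ an odd number of times.

Let $j\ne l$. Two directed paths from $a_i$ to $b_j$ form a closed walk. Since $a_j\not\le b_j$, this walk misses the curve $W_{jl}\cup s_j$, which joins $b_l$ to the circle. Hence all directed paths from $a_i$ to $b_j$ avoid $b_l$ and have the same value of $\tau$. Call this value $\tau(i,j)$.

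For each $p$, choose a vertex $z_p\in X_p\cap T_l$. Let $\varepsilon_p$ be the sum of the $\tau$-values of the initial segments of $X_p$ and $T_l$ ending at $z_p$.

Let $p<q$. By Lemma 8(a), no directed path from $a_{i_q}$ to $b_{j_p}$ meets $T_l$. Thus $\tau(i_q,j_p)=0$. For the same reason $z_q\not\le z_p$, so $z_p$ precedes $z_q$ on $T_l$. Following $X_p$ to $z_p$, then $T_l$ to $z_q$, and then the rest of $X_q$, we find that
$$
\tau(i_p,j_q)=\varepsilon_p+\varepsilon_q+1 .
$$
Suppose that $m\ge8k$. Keep $4k$ of the paths with the same value of $\varepsilon_p$, and renumber them. Then
$$
\tau(i_p,j_q)=1\iff p\le q. \tag{3}
$$

Let $R$ be a curve from $b_l$ to the circle that meets the drawing only in $b_l$ and at most $k-1$ other vertices. For each odd $p<4k$, take a directed path from each of $a_{i_p},a_{i_{p+1}}$ to each of $b_{j_p},b_{j_{p+1}}$. By (3), these four paths form a closed walk with $\tau=1$. So one of them, say $Y_p$, contains a vertex $v_p\ne b_l$ of $R$.

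There are $2k$ such indices $p$, but at most $2(k-1)$ possible values of $(v_p,\tau(Y_p))$. So there are odd $p<q$ with $v_p=v_q$ and $\tau(Y_p)+\tau(Y_q)=0$. Exchange the segments of $Y_p$ and $Y_q$ after this common vertex. The sum of the two $\tau$-values is unchanged. But by (3), one of the new paths has $\tau=1$ and the other has $\tau=0$, a contradiction. ∎

Next we remove the terms of (1) that involve two tethers.

**Lemma 10.** *There is a set of at least $n/16$ indices on which $s_i\cdot t_j=0$ for all $i,j$.*

*Proof.* Write $i\to j$ if $s_i\cdot t_j=1$. This forces $i\ne j$. Label each index $i$ with two numbers: the largest number of terms in an increasing sequence $i\to i'\to\cdots$, and the same for a decreasing sequence. If $i\to j$, then $i$ and $j$ have different labels. So it suffices to show that both numbers are at most $4$.

Suppose not. After reflecting if necessary, and keeping only five pairs of the standard example, we have $1\to2\to3\to4\to5$. By (2),
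$$
t_2\cdot W_{43}+s_4\cdot W_{32}+s_4\cdot t_2=1 .
$$
Duality and reflection, applied together, preserve our assumption and exchange the first two terms. So we may assume that the first or the third term is $1$. Then $T_2$ has a vertex $w$ on $W_{43}$ or on $S_4$. In either case $a_4\le w$.

Since $1\to2$, the path $T_2$ also has a vertex $z$ on $S_1$. Lemma 8(b) gives $a_4\not\le z$, so $z$ precedes $w$ on $T_2$. Thus $a_1\le w\le b_2$. Lemma 8(b) now gives $w\notin S_4$, so $w\in W_{43}$.

Choose $W_{13}$ to go from $a_1$ to $w$ and then along $W_{43}$. This path misses $S_2$: its vertices up to $w$ are below $b_2$, and $W_{43}$ misses $S_2$ by Lemma 8(b). Also, $W_{21}$ misses $T_3$ by Lemma 8(a). Now (2) gives
$$
0=t_3\cdot W_{21}+s_2\cdot W_{13}+s_2\cdot t_3=s_2\cdot t_3,
$$
contradicting $2\to3$. ∎

**Proof of Proposition 3.** Keep the $n'\ge n/16$ indices given by Lemma 10, and renumber them. Form $m=\lfloor n'/2\rfloor$ *blocks* $\{2p-1,2p\}$. For each block, fix two directed paths
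$$
P_p=W_{2p-1,\,2p},\qquad Q_p=W_{2p,\,2p-1}.
$$
Each block has four tethers. Say that a tether of another block *cuts* block $p$ if it crosses $P_p$ or $Q_p$ an odd number of times.

*Each tether cuts at most $16k-2$ blocks.* Consider $t_l$ and the blocks $p$ with $2p<l$. By Lemma 8(a), $t_l$ misses each of their paths $Q_p$. By Lemma 9, it crosses at most $8k-1$ of their paths $P_p$ an odd number of times. Reflection gives the same bound for the blocks after $l$. Duality gives both bounds for $s_l$.

*Of any two blocks, one is cut by a tether of the other.* Let $p<q$. No vertex of $P_p$ is comparable with a vertex of $Q_p$, since that would give $a_{2p-1}\le b_{2p-1}$ or $a_{2p}\le b_{2p}$. So the directed path $P_q$ is disjoint from some $W\in\{P_p,Q_p\}$. Apply (1) to $W$ and $P_q$. The sum is $1$, and its terms involving two tethers vanish. So a tether of one of the two blocks crosses a path of the other an odd number of times.

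Together these statements give
$$
\binom m2\le4m(16k-2).
$$
Hence $m<128k$, so $n'\le 2m+1<256k$ and $n<2^{12}k$. Lemma 7 now gives $\chi(I)<2^{12}k$. ∎

This completes the proof of Theorem 1.

## 6. The bound in terms of height

As in [4], the corollary follows by unfolding.

**Proof of Corollary 2.** At the cost of two extra colours, assume that the cover graph is connected. Add $r$ and unfold as in Section 3, and call the resulting digraph $G$. Its directed paths have at most $h$ edges.

The pairs of $J_t$ lie within $X=K_{t+1}\setminus K_{t-1}$. This set is a difference of two down-sets or of two up-sets. So every directed path with both ends in $X$ stays in $X$, and $\chi(J_t)$ can be computed in $G[X]$.

The set $K_{t-1}$ is connected and contains $r$, so it lies in the outer face of $G[X]$. Every vertex of $X$ is joined to $K_{t-1}$ by a path within $K_{t+1}$ with at most $2h$ edges. Hence $G[X]$ has depth at most $2h$. The proof of Theorem 1 gives $\chi(J_t)\le2^{14}(2h)^2$. By Lemma 4, the dimension is at most $2^{17}h^2+2$. ∎
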